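\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{M^2\times\R_1}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Calabi-Bernstein theorem in Lorentzian products]
{An elementary proof of the Calabi-Bernstein theorem in Lorentzian product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albujer and Al\'\i as on maximal surfaces in a Lorentzian product $\N$ with
$K_M\geq 0$. It asserts that such a surface, if complete for the metric induced by the Riemannian product, is totally
geodesic, and that it is a slice unless $M$ is flat. Complete maximal surfaces and entire maximal graphs over a
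complete base are particular cases. Our tool is the harmonic conjugate of the height function, which is used once as a
coordinate and once in a cut-off function. The Gauss and Codazzi equations of the immersion, the auxiliary conformal
metric and the Blanc-Fiala-Huber theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A surface in a Lorentzian $3$-manifold is called \textit{maximal} when it inherits a Riemannian metric and its mean
curvature vanishes. According to the Calabi-Bernstein theorem, a maximal surface in the Lorentz-Minkowski space
$\R^3_1$ which is complete, or which is an entire graph, must be a plane. The theorem is due to Calabi \cite{Ca}, and
Cheng and Yau \cite{CY} obtained it in every dimension. Among its later proofs is that of Romero \cite{Ro}, modelled on
Chern's treatment \cite{Ch} of minimal graphs in $\R^3$ (see \cite{AM} for a recent proof in that Euclidean setting).

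Albujer and Al\'\i as \cite{AA} carried the theorem over to the product $\N$ of a connected Riemannian surface and a
line, with metric
\[
\g{\,}{}=\g{\,}{}_M-dt^2,
\]
when the Gaussian curvature $K_M$ is non-negative. Their most general statement, \cite[Theorem 4.1]{AA}, asks only for
completeness with respect to $\g{\,}{}_M+dt^2$. It contains both the parametric version \cite[Theorem 3.3]{AA} and the
non-parametric one \cite[Theorem 4.3]{AA}.

Their proof revolves around the hyperbolic angle $\theta$ between the normal and $\partial_t$. From the ambient
curvature tensor and the Gauss and Codazzi equations they deduce that $1/\cosh\theta$ is superharmonic, and that the
induced metric multiplied by $(1+\cosh\theta)^2$ has non-negative curvature. They show that this new metric is complete,
and conclude by the parabolicity theorem of Ahlfors and Blanc-Fiala-Huber \cite{Hu}. The parametric version was proved
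again, for analytic $M$, through a local integral estimate \cite{AA2}, and Li and Salavessa \cite{LS} extended it to
graphs of higher codimension. The non-parametric version was proved again in \cite{AA3}, where parabolicity comes from
a proper superharmonic function built from the Lorentzian distance. Each of these arguments computes $\Delta\cosh\theta$
from the Codazzi equation.

The purpose of this paper is to prove the general statement (Theorem~\ref{main}) in a simpler way. The height $h$ of a
maximal surface is harmonic, and on the universal cover it has a conjugate $h^*$. In the coordinates $(x,y)=(h,h^*)$ the
metric of $M$ reads
\[
\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2,\qquad\omega>0,
\]
and $K_M\geq 0$ says exactly that $\omega$ is superharmonic. On the other hand, one application of Stokes' theorem
shows that cutting off both the horizontal distance and $h^*$ costs a bounded amount of energy (Lemma~\ref{energy}). An
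integration by parts then forces $\omega$ to be constant. Apart from calculus, we use three textbook facts: the formula
for the curvature in orthogonal coordinates, Bishop's area inequality, and the covering property of local isometries.

The ingredients have well-known precedents, and our contribution is to combine them into this proof. The equation for
$\omega$ is a form of the Bochner formula of Schoen and Yau for harmonic maps between surfaces \cite{SY}. It is the
sinh-Gordon equation used for minimal surfaces in $M^2\times\R$ by Hauswirth \cite{Ha} and by Hauswirth, Sa Earp and
Toubiana \cite{HST}, and Alarc\'on and Souam \cite[Proposition 4.7]{AS} play the same formula against parabolicity.
Lemma~\ref{energy} adapts the calibration estimate for the area of a minimal graph, which is the starting point of the
cut-off proof of Bernstein's theorem \cite[Chapter 1]{CM}; see also \cite{Lin} for a recent use of the same truncation.
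Indeed, $h^*$ is the height of the minimal graph given by Calabi's duality (\cite{Ca}, \cite[Theorem 5.1]{AA}). None of
these results is assumed below.

\section{Preliminaries}

All surfaces are smooth, connected and without boundary. Let $f=(\Pi,h):\Sigma^2\to\N$ be a spacelike immersion, with
projection $\Pi:\Sigma\to M$ and height function $h:\Sigma\to\R$. Put
\[
g_0=\Pi^*\g{\,}{}_M,\qquad g=g_0-dh^2,\qquad g'=g_0+dh^2,
\]
so that $g$ and $g'$ are induced by the Lorentzian and the Riemannian product, respectively. As $g$ is positive
definite,
\begin{equation}
\label{metrics}
g\leq g_0\leq g'\leq 2g_0.
\end{equation}
Thus $g_0$ is a Riemannian metric, $\Pi:(\Sigma,g_0)\to M$ is a local isometry, and the curvature of $g_0$ is
$\kappa=K_M\circ\Pi$. The symbols $\nabla$, $\Delta$, $\|\cdot\|$ and $dA$ will refer to $g$, while $|\cdot|_0$ and
$dA_0$ will refer to $g_0$. From $g_0=g+dh^2\leq(1+\|\nabla h\|^2)g$ we get, for any function $v$,
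\begin{equation}
\label{norms}
|dh|_0\leq 1,\qquad dA\leq dA_0,\qquad \|\nabla v\|^2\leq(1+\|\nabla h\|^2)\,|dv|_0^2.
\end{equation}

Suppose now that $\Sigma$ is maximal and simply connected, and orient it. Because $dt$ is parallel, the Hessian of $h$
is the $dt$-component of the vector-valued second fundamental form. Taking the trace gives $\Delta h=0$. Hence the form
$*dh$ is closed, and it equals $dh^*$ for a smooth function $h^*$ on $\Sigma$. The gradient of $h^*$ is that of $h$
rotated by a right angle, so
\begin{equation}
\label{conj}
dh^2+(dh^*)^2=\|\nabla h\|^2g,\qquad dh\wedge dh^*=\|\nabla h\|^2dA.
\end{equation}

Define a continuous function $\omega:\Sigma\to(0,+\infty]$ by
\[
\sinh\omega=1/\|\nabla h\|.
\]
It is finite and smooth on the open set $U=\{dh\neq 0\}$. By \eqref{conj}, near each point of $U$ the functions $x=h$
and $y=h^*$ are coordinates, in which $g=\sinh^2\omega\,(dx^2+dy^2)$. Adding $dx^2$, we obtain
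\begin{equation}
\label{normal}
g_0=\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2.
\end{equation}
Recall \cite[\S4-3]{dC} that a metric $a^2dx^2+b^2dy^2$ has Gaussian curvature
\[
-\frac{1}{ab}\left(\Big(\frac{b_x}{a}\Big)_x+\Big(\frac{a_y}{b}\Big)_y\right).
\]
In \eqref{normal} we have $b_x/a=\omega_x$ and $a_y/b=\omega_y$. Therefore
$\omega_{xx}+\omega_{yy}=-\kappa\sinh\omega\cosh\omega$, that is,
\begin{equation}
\label{sinh}
\Delta\omega=-\kappa\coth\omega\quad\text{on }U.
\end{equation}

Our cut-off functions will be made from
\[
\chi(s)=\max\{0,\min\{1,2-s\}\},
\]
which equals $1$ for $s\leq 1$ and $0$ for $s\geq 2$. They are only Lipschitz, so statements about their derivatives
are meant almost everywhere. We recall that Stokes' theorem holds for compactly supported Lipschitz forms, and that the
differential of a locally Lipschitz function vanishes almost everywhere on each of its level sets.

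\section{The Calabi-Bernstein theorem for immersed surfaces}

We begin with the energy estimate.

\begin{lemma}
\label{energy}
Let $\Sigma$ be a simply connected maximal surface in $\N$ such that $g_0$ is complete and $\kappa\geq 0$. Let $r$ be
the $g_0$-distance to a fixed point, and let $\rho=\max\{r,|h^*|\}$. Then $\rho$ is proper and locally Lipschitz, and
\[
\int_{\{\rho<R\}}\|\nabla\rho\|^2dA\leq 5\pi R^2\quad\text{for every }R>0.
\]
\end{lemma}

\begin{proof}
The function $\rho$ is the maximum of the locally Lipschitz functions $r$, $h^*$ and $-h^*$, and it is proper because
$\rho\geq r$. Almost everywhere $d\rho$ is one of $dr$, $\pm dh^*$. Since $|dr|_0\leq 1$ and
$\|\nabla h^*\|=\|\nabla h\|$, formulae \eqref{norms} and \eqref{conj} give
\begin{equation}
\label{density}
\|\nabla\rho\|^2dA\leq(1+\|\nabla h\|^2)\,dA\leq dA_0+dh\wedge dh^*.
\end{equation}
Bishop's inequality \cite[Chapter 7]{Pe} states that, in a complete surface of non-negative curvature, a ball of radius
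$s$ has area at most $\pi s^2$. So the integral of $dA_0$ over $\{\rho<R\}$ is at most $\pi R^2$.

For the other term, set $\eta=\chi(r/R)$ and $k=\max\{-R,\min\{h^*,R\}\}$. The form $\eta\,dh\wedge dk$ is non-negative
by \eqref{conj}, and it coincides with $dh\wedge dh^*$ on $\{\rho<R\}$. Stokes' theorem, applied to $\eta k\,dh$, yields
\[
\int_{\{\rho<R\}}dh\wedge dh^*\leq\int_\Sigma\eta\,dh\wedge dk=\int_\Sigma k\,d\eta\wedge dh
\leq\int_{\{r<2R\}}dA_0\leq 4\pi R^2,
\]
where we have used $|k|\leq R$, $|d\eta|_0\leq 1/R$ and $|dh|_0\leq 1$. The lemma now follows from \eqref{density}.
\end{proof}

The result we are after is the following \cite[Theorem 4.1]{AA}.

\begin{theorem}[Albujer-Al\'\i as]
\label{main}
Let $M^2$ be a Riemannian surface with $K_M\geq 0$, not assumed to be complete. Let $f:\Sigma^2\to\N$ be a maximal
surface on which the metric $g'$ induced by the Riemannian product $M^2\times\R$ is complete. Then $M$ is complete and
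$\Sigma$ is totally geodesic. If moreover $K_M$ is positive somewhere, then $f(\Sigma)$ is a slice $M\times\{t_0\}$.
\end{theorem}

By \eqref{metrics}, $g'$ is complete whenever $g$ is. It is also complete when $M$ is complete and $f$ is proper, for
then closed $g'$-bounded sets are compact. Hence the theorem includes \cite[Theorem 3.3 and Corollaries 3.4 and
4.2]{AA}.

\begin{corollary}
Let $M^2$ be a Riemannian surface with $K_M\geq 0$, and let $\Sigma$ be a maximal surface in $\N$. Assume either that
$\Sigma$ is complete in its induced metric, or that $M$ is complete and $\Sigma$ is properly immersed. Then $\Sigma$ is
totally geodesic, and it is a slice unless $M$ is flat.
\end{corollary}

Tilted spacelike planes in $\R^3_1$ show that the flat case is a true exception. The hypothesis $K_M\geq 0$ cannot be
dropped, in view of the maximal graphs over the hyperbolic plane constructed in \cite[Section 5]{AA}.

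\begin{proof}[Proof of Theorem~\ref{main}]
Passing to the universal cover changes neither the hypotheses nor the conclusions, so we take $\Sigma$ simply connected.
By \eqref{metrics}, $g_0$ is complete. A local isometry from a complete manifold to a connected one is a covering map,
and its target is complete \cite[Chapter IV, Theorem 4.6]{KN}. Thus $M$ is complete and $\Pi$ is onto. If $h$ is
constant, then $f(\Sigma)$ is a slice, which is totally geodesic, and we are done.

Assume that $h$ is not constant, and fix a real number $c>\inf\omega$. The function
\[
\psi=\max\{c-\omega,0\}
\]
is supported in the closed set $\{\omega\leq c\}\subset U$, so it is locally Lipschitz on all of $\Sigma$. It satisfies
$0\leq\psi\leq c$ and is positive somewhere. We claim that it is constant.

Let $\phi=\chi(\rho/R)$. This function has compact support, it equals $1$ on $\{\rho\leq R\}$, and
$\int_\Sigma\|\nabla\phi\|^2dA\leq 20\pi$ by Lemma~\ref{energy} with radius $2R$. The product $\phi^2\psi$ has compact
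support in $U$, where $\Delta\omega\leq 0$ by \eqref{sinh}. Integrating by parts, and using $\nabla\omega=-\nabla\psi$
on $\{\psi>0\}$, we find
\[
0\geq\int_U\phi^2\psi\,\Delta\omega\,dA
=\int_\Sigma\phi^2\|\nabla\psi\|^2dA+2\int_\Sigma\phi\psi\,g(\nabla\phi,\nabla\psi)\,dA.
\]
As $\nabla\phi$ vanishes on $\{\rho\leq R\}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{cacc}
\left(\int_\Sigma\phi^2\|\nabla\psi\|^2dA\right)^2\leq 80\pi c^2\int_{\{\rho>R\}}\phi^2\|\nabla\psi\|^2dA.
\end{equation}
In particular $\int_\Sigma\phi^2\|\nabla\psi\|^2dA\leq 80\pi c^2$ for all $R$, so $\|\nabla\psi\|^2$ is integrable on
$\Sigma$. But then the right-hand side of \eqref{cacc} tends to zero as $R\to\infty$. Hence $\nabla\psi=0$, which proves
the claim.

Since $\psi$ is a positive constant, $\omega$ is a finite constant and $U=\Sigma$. Then \eqref{sinh} gives $\kappa=0$,
and $M$ is flat because $\Pi$ is onto. So this case does not arise if $K_M$ is positive somewhere. Finally, use $\Pi$ to
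regard $(x,y)$ as local coordinates on $M$. By \eqref{normal}, the ambient metric
\[
\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2-dt^2
\]
has constant coefficients, and $\Sigma$ is locally the plane $t=x$. Therefore $\Sigma$ is totally geodesic.
\end{proof}

\begin{remark}
The hyperbolic angle is related to $\omega$ by $\cosh\theta=\coth\omega$. On $U$, the superharmonic function of
\cite{AA} is therefore $\tanh\omega$, and the auxiliary metric of \cite{AA} is
$(1+\cosh\theta)^2g=e^{2\omega}(dx^2+dy^2)$. That this metric dominates $g_0$ and has non-negative curvature can be read
off from \eqref{normal} and \eqref{sinh}. Thus those two formulae also account for the computations in the original
proof.
\end{remark}

\section{The case of entire maximal graphs}

The graph of $u\in\mathcal{C}^\infty(M)$ is a maximal surface in $\N$ precisely when
\begin{equation}
\label{zmc}
\mathrm{Div}\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=0,\qquad |Du|<1,
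\end{equation}
where the gradient, norm and divergence are those of $M$. For the immersion $p\mapsto(p,u(p))$ we have
$g'\geq g_0=\g{\,}{}_M$. So Theorem~\ref{main} applies as soon as $M$ is complete, with no prior knowledge about the
completeness of $g$, and we recover \cite[Theorem 4.3 and Corollary 4.4]{AA}.

\begin{corollary}
Let $u$ solve \eqref{zmc} on the whole of a complete Riemannian surface $M^2$ with $K_M\geq 0$. Then the graph of $u$ is
totally geodesic, and $u$ is constant unless $M$ is flat.
\end{corollary}

\begin{remark}
Curvature enters Lemma~\ref{energy} only through the area of balls, and the argument around \eqref{cacc} applies to any
smooth positive superharmonic function in place of $\omega$. Suppose then that $M$ is complete and simply connected, and
that its balls about some point have area at most $Cs^2$ for every radius $s$. With $C$ in place of $\pi$, the same proof
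shows that every entire maximal graph over $M$ is parabolic, whatever the sign of $K_M$. In \cite{AA,AA3} this
conclusion is reached under the assumption $K_M\geq 0$.
\end{remark}

\end{document}
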